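\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Nz}{\mathbb{N}_0}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{The Degenerate Third Painlev\'e Equation: A Short Proof of the\\
Asymptotic Classification of Solutions at the Origin}
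\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Kitaev and Vartanian used monodromy data to classify the behaviour as $\tau\to0$ of all solutions of
\[
u''=\frac{(u')^2}{u}-\frac{u'}{\tau}+\frac1\tau\big(-8\varepsilon u^2+2ab\big)+\frac{b^2}{u},\qquad
\varepsilon=\pm1,\quad \varepsilon b>0,\quad a\in\mathbb{C}\setminus\mi\mathbb{Z}.
\]
We give a short proof of their classification. A single row of the associated linear system is expanded in
Bessel functions at one singular point and in Whittaker functions at the other. Equating the expansions gives
two scalar linear equations, which a Neumann series solves for all admissible data. Every type of asymptotics,
with its error term, is read off from the first terms of this series.
\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this paper is the degenerate third Painlev\'e equation, together with the equation for its mole
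function $\varphi$,
\begin{equation}\label{eq:dp3}
u''=\frac{(u')^2}{u}-\frac{u'}{\tau}+\frac1\tau\big(-8u^2+2ab\big)+\frac{b^2}{u},\qquad
\varphi'=\frac{2a}{\tau}+\frac bu,\qquad b>0.
\end{equation}
We have put $\varepsilon=1$; the substitution $(u,b)\to(\varepsilon u,\varepsilon b)$ restores the general
case. The functions $u$ and $\me^{\mi\varphi}$ are meromorphic on the Riemann surface of $\ln\tau$.

The main result of Kitaev and Vartanian's paper \cite{KV25}, stated as a series of theorems in its
Sections~3--7, gives the asymptotics of $u$ and $\me^{\mi\varphi}$ as $\tau\to0$ at every point of the monodromy
manifold with $a\notin\mi\mathbb{Z}$. Their proof starts from an asymptotic solution of the direct monodromy
problem \cite{KV04,KV23,KV24}, justified by the scheme of \cite{K89}. That calculation requires $|\im a|<1$
and $|\re\rho|<1/2$, where $\rho$ is the branching parameter. The remaining data are reached by B\"acklund
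transformations, with separate inductions for the generic, special, and logarithmic families. The error terms
come from local expansions whose convergence is quoted from the literature, and the poles are located by a
further argument.

We use none of these steps. From \cite{KV04} we take only the linear system and the definition of its monodromy
data. The other tools are classical formulae for Bessel and Whittaker functions, Cauchy's theorem, and the
geometric series. The proof rests on two observations. First, one row of the linear system has three leading
coefficients, $\alpha,\beta$ at infinity and $\gamma$ at zero, and up to explicit factors
$u=\alpha\beta/\gamma^2$ and $\me^{\pm\mi\varphi}=\beta/\alpha$. Second, the Laurent coefficients of this row can
be interpolated in two ways, by meromorphic functions $P$ and $Q$, and each function determines the principal
parts of the other. The poles of $P$ lie at least one unit to the right of those of $Q$. This gap produces the
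small parameter $\tau^2$ for every $a$, on the whole closed strip $0\leqslant\re\rho\leqslant1/2$.

Several ingredients have precedents. The splitting of the monodromy problem into two hypergeometric problems
goes back to Jimbo \cite{J82}, and the Hankel and Whittaker models for \eqref{eq:dp3} appear in \cite{KV04}. For
the complete third Painlev\'e equation, see \cite[Chapter~12]{GH} and \cite[Section~8]{BLMP}. The work closest
in method is that of Gavrylenko and Lisovyy \cite{GL16,GL17}, who showed, for generic data of the sixth equation
and of the third equation of type $D_8$, that the gluing operators are Cauchy matrices in a Fourier basis. The
description of Floquet coefficients by two functions normalized with gamma factors is known from the quantum
Toda chain \cite{PG92,BRT}. A formula uniform in $\rho$ was proposed in \cite[Appendix~A.3]{KV25}. Our
contribution is the scalar system \eqref{eq:system}, which treats resonant and reducible data together with the
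generic ones.

Section~\ref{sec:manifold} fixes the notation and Section~\ref{sec:system} contains the proof proper. The later
sections evaluate one or two residues each, and can be consulted according to the Stokes multipliers:
\begin{enumerate}
\item for $s_0^\infty s_1^\infty\neq0$ and $s_0^0\neq\pm2\mi$, see Section~\ref{sec:generic};
\item for $s_0^\infty s_1^\infty=0$, see Section~\ref{sec:special};
\item for $s_0^0=\pm2\mi$, see Section~\ref{sec:log};
\item for the subfamilies with accumulating poles, or meromorphic at $\tau=0$, see Sections~\ref{sec:poles}
and~\ref{sec:mero}.
\end{enumerate}
The appendices prove that the complete power-like expansion converges and that all admissible data are attained.
Remarks~\ref{rem:sign}, \ref{rem:special}, and \ref{rem:mero} record one sign convention and some small
corrections to \cite{KV25}. We do not revisit the generating functions computed in the appendices of that paper.

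Throughout, $\Nz=\{0,1,2,\ldots\}$, and $\tau\to0$ in an arbitrary fixed sector $|\arg\tau|\leqslant\Theta$.
Thus $\cO(\tau^c)$ means $\cO(|\tau|^{\re c})$.

\section{The Monodromy Manifold and a Scalar Problem}\label{sec:manifold}

Put $v=-\me^{\mi\varphi}$. In the variable $\zeta=4\lambda/(b\tau)$, the linear system of
\cite[Propositions~1.1, 1.2]{KV04} is
\begin{equation}\label{eq:lax}
\zeta\,\partial_\zeta\Phi=\left(-\frac{\mi}{2}\Big(\frac{b\tau^2\zeta}{2}+a\Big)\sigma_3
-\tau\begin{pmatrix}0&C\\D&0\end{pmatrix}
+\frac{2\mi u}{b\tau\zeta}\begin{pmatrix}1&v\\-1/v&-1\end{pmatrix}\right)\Phi,
\end{equation}
where $C=\frac{\tau}{4u}(uv/\tau)'$ and $D=\frac{\tau}{4u}(u/(\tau v))'$. Its canonical solutions $Y_k^\infty$ and
$X_k^0$ are those of \cite[Proposition~2.2]{KV04}, taken before the Fabry transformation, with the factor
$\tau^{\mi a\sigma_3/2}$ included in $Y_k^\infty$ as prescribed in \cite{K19}. The Stokes multipliers
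$s_0^0,s_0^\infty,s_1^\infty$ and the matrix $G=(g_{kl})$, defined up to sign by $Y_0^\infty=X_0^0G$, do not depend
on $\tau$. They lie on the manifold $\mathscr{M}$ given by $\det G=1$ and
\begin{equation}\label{eq:manifold}
\begin{aligned}
s_0^\infty s_1^\infty&=-1-\me^{-2\pi a}-\mi s_0^0\me^{-\pi a},&
g_{21}g_{22}-g_{11}g_{12}+s_0^0g_{11}g_{22}&=\mi\me^{-\pi a},\\
\mi s_0^\infty\me^{-\pi a}&=g_{11}^2-g_{21}^2-s_0^0g_{11}g_{21},&
g_{22}^2-g_{12}^2+s_0^0g_{12}g_{22}&=\mi s_1^\infty\me^{\pi a}.
\end{aligned}
\end{equation}
We call the data \emph{admissible} if $a\notin\mi\mathbb{Z}$ or $s_0^\infty s_1^\infty\neq0$. This includes all the
data treated in \cite{KV25}.

\begin{remark}\label{rem:sign}
Since $\varphi+\pi$ solves \eqref{eq:dp3} together with $\varphi$, either sign in $v=\pm\me^{\mi\varphi}$ may be
used. The plus sign is printed in \cite{KV04}; we take the minus sign because it reproduces the constants of
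\cite{KV25}. Reversing the choice reverses the sign of every formula for $\me^{\mi\varphi}$ and has no effect on
$u$.\hfill$\blacksquare$
\end{remark}

Let $\cos2\pi\rho=-\mi s_0^0/2$, and let $S=\pm\rho+\mathbb{Z}$. The two columns of $G$ play symmetric roles. Fix
$j\in\{1,2\}$, put $j'=3-j$, and set
\[
\nu=(-1)^{j-1},\qquad\kappa=\frac{\nu\mi a}{2},\qquad T=\tfrac12b\,\me^{\nu\pi\mi/2}\tau^2,\qquad z=T\zeta,
\]
\[
g_j(s)=g_{1j}\me^{\pi\mi(1/4-s)}+g_{2j}\me^{-\pi\mi(1/4-s)},\qquad
d_1=-s_0^\infty\me^{-\pi a},\qquad d_2=s_1^\infty\me^{\pi a}.
\]
We abbreviate $g=g_j$ and $d=d_j$. Note that $g(s+1)=-g(s)$. For $s\in S$, equations \eqref{eq:manifold} become
\begin{equation}\label{eq:gg}
g_j(s)g_j(-s)=d_j,\qquad g_1(-s)g_2(s)=\me^{-\pi a}-\me^{-2\pi\mi s},\qquad
d_1d_2=2\me^{-\pi a}(\cos2\pi\kappa-\cos2\pi\rho).
\end{equation}
In particular, $d_1d_2=0$ if and only if $\kappa\in S$.

Multiply the canonical solutions by the row $(1,v)$, which annihilates the polar term of \eqref{eq:lax}. This
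gives the first row of the Fabry-transformed solutions of \cite{KV04}, times $\lambda^{1/4}$. It has the form
\[
(1,v)X_0^0=\big(\me^{\pi\mi/4}y(\me^{-\pi\mi}\zeta),\ \me^{-\pi\mi/4}y(\me^{\pi\mi}\zeta)\big),\qquad
(1,v)Y_0^\infty=(Y_1,Y_2),
\]
where $y,Y_1,Y_2$ are holomorphic on the Riemann surface of $\ln\zeta$. The definitions of $s_0^0$, of $G$, and of
$s_0^\infty,s_1^\infty$ read, respectively,
\begin{align}
&y(\me^{2\pi\mi}\zeta)+y(\me^{-2\pi\mi}\zeta)=2\cos(2\pi\rho)\,y(\zeta),\label{eq:three}\\
&Y_j(\zeta)=g_{1j}\me^{\pi\mi/4}y(\me^{-\pi\mi}\zeta)+g_{2j}\me^{-\pi\mi/4}y(\me^{\pi\mi}\zeta),\label{eq:conn}\\
&Y_j(\me^{-2\pi\mi\nu}\zeta)=\me^{-\pi a}Y_j(\zeta)-d_jY_{j'}(\zeta),\qquad j=1,2.\label{eq:stokes}
\end{align}
The equations of $\mathscr{M}$ say precisely that \eqref{eq:stokes} follows from \eqref{eq:three} and
\eqref{eq:conn}. Each column of a canonical solution is shared by two neighbouring Stokes sectors. Hence,
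uniformly in closed subsectors,
\begin{equation}\label{eq:asy}
\begin{aligned}
y&=(\gamma+o(1))\sqrt\pi\,\zeta^{1/4}\me^{-2/\sqrt\zeta},&&\zeta\to0,&&|\arg\zeta|<3\pi,\\
Y_j&=(\alpha+o(1))\,z^{-\kappa}\me^{-z/2},&&z\to\infty,&&|\arg z|<3\pi/2,\\
Y_{j'}&=2\pi\mi\nu(\beta+o(1))\,z^{\kappa}\me^{z/2},&&z\to\infty,&&|\arg z-\nu\pi|<3\pi/2.
\end{aligned}
\end{equation}
The normalization of the canonical solutions gives
\[
\gamma^2=\frac{b\tau v}{4\pi u},\qquad\alpha=v^{j-1}\me^{-\pi a/4}(2\tau^2)^{\kappa},\qquad
2\pi\mi\nu\beta=v^{2-j}\me^{\pi a/4}(2\tau^2)^{-\kappa}.
\]
Therefore
\begin{equation}\label{eq:uphi}
u=\frac T\tau\,\frac{\alpha\beta}{\gamma^2},\qquad
\me^{\mi\nu\varphi}=-2\pi\mi\nu\,\me^{-\pi a/2}(2\tau^2)^{2\kappa}\,\frac\beta\alpha .
\end{equation}
These formulae do not change when $y$ is multiplied by a constant, so we may forget the differential equation.
Call $y\not\equiv0$ a \emph{scalar solution} if it satisfies \eqref{eq:three}--\eqref{eq:asy} with some constants
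$\alpha,\beta,\gamma$. Our task is to find $(\alpha:\beta:\gamma)$.

It remains to choose $j$ and $\rho$. Let
\[
S_+=(1-\rho+\Nz)\cup(1+\rho+\Nz),\qquad S_-=(-\rho-\Nz)\cup(\rho-1-\Nz).
\]
For admissible data one of the following can be arranged:
\begin{enumerate}
\item[(G)] $d\neq0$, \ $0\leqslant\re\rho\leqslant1/2$, \ $\kappa\notin S_-$;
\item[(D)] $d_{j'}=0$, \ $\re\kappa\leqslant0$, \ $2\kappa\notin\mathbb{Z}$, \ $\rho=-\kappa$.
\end{enumerate}
Indeed, if $d_1d_2\neq0$, then $\kappa\notin S$ and (G) holds for both $j$. Otherwise take $j$ with $d_{j'}=0$; if
both indices qualify, take one with $\re\kappa\leqslant0$. Then either (D) holds, or $d\neq0$ and $\re\kappa>0$,
which gives (G). In both cases $1+\kappa\pm\rho\notin-\Nz$. In case (D), \eqref{eq:gg} gives
\begin{equation}\label{eq:ggD}
g(-\kappa)\,g_{j'}(\kappa)=2\mi\nu\sin2\pi\kappa\neq0.
\end{equation}
This identity holds whenever $d_{j'}=0$ and $2\kappa\notin\mathbb{Z}$, regardless of the sign of $\re\kappa$.

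The answer will be expressed through
\begin{equation}\label{eq:AB}
A(s)=\frac{\Gamma(2s)}{\Gamma(1-2s)}\,\Gamma(1+\kappa-s)\,g(s)\,T^{-s},\qquad
B(s)=\frac{\Gamma(2s)}{\Gamma(1-2s)}\,\frac{T^{-s}}{\Gamma(\kappa+s)\,g(-s)}.
\end{equation}

\section{Reduction to Two Linear Equations}\label{sec:system}

Let $\cV$ be the space of holomorphic solutions of \eqref{eq:three} on the Riemann surface of the logarithm. By
Laurent's theorem, each $F\in\cV$ has a unique expansion $\sum_{p\in S}(F_p+F_p'\ln\zeta)\zeta^p$, with $F'_p=0$
unless $2\rho\in\mathbb{Z}$. Call a meromorphic function $\hat F$ with poles in $S$ a \emph{symbol} of $F$ if
\[
\Res_{s=p}\hat F(s)\zeta^s=(F_p+F'_p\ln\zeta)\zeta^p\qquad\text{for all }p\in S.
\]
Two symbols of one function differ by an entire function. The functions $\zeta^kF(\zeta)$ and $F(c\zeta)$ have
symbols $\hat F(s-k)$ and $c^s\hat F(s)$. Symbols may be summed termwise, provided that the series of functions
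converges locally uniformly and the series of symbols does so off $S$.

For $F,H\in\cV$, the Casoratian $[F,H]=F(\me^{2\pi\mi}\zeta)H(\zeta)-F(\zeta)H(\me^{2\pi\mi}\zeta)$ is
single-valued, and
\begin{equation}\label{eq:cramer}
[H_0,H_1]\,F=[F,H_1]\,H_0+[H_0,F]\,H_1.
\end{equation}
We also write $\Delta F(z)=\me^{\pi\mi\kappa}F(\me^{\pi\mi}z)-\me^{-\pi\mi\kappa}F(\me^{-\pi\mi}z)$.

We use two pairs of elements of $\cV$, built from the Macdonald and Whittaker functions:
\[
V_l(\zeta)=2\zeta^{l/2}K_{2\rho-l}(2\zeta^{-1/2}),\qquad
U_l(z)=z^{-1/2}W_{1/2-\kappa-l,\,\rho}(z),\qquad l=0,1.
\]
The following facts are classical \cite[Chapters~10 and~13]{DLMF}; the symbols are the Mellin--Barnes integrands.
\begin{enumerate}
\item[(a)] $V_l\sim\sqrt\pi\,\zeta^{1/4+l/2}\me^{-2/\sqrt\zeta}$ as $\zeta\to0$, $|\arg\zeta|<3\pi$. The function
$V_l$ has symbol $\Gamma(s-\rho)\Gamma(s+\rho-l)$. The continuation formula for $K$ and the Wronskian of $I$ and
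$K$ give $[V_0,V_1]=2\pi\mi\zeta$.
\item[(b)] $U_l\sim z^{-\kappa-l}\me^{-z/2}$ as $z\to\infty$, $|\arg z|<3\pi/2$. The function $\me^{-z/2}U_l$ has
symbol $-\Gamma(\rho-s)\Gamma(-\rho-s)/\Gamma(\kappa+l-s)$, and
\[
\Delta U_l=\frac{2\pi\mi(-1)^l\,z^{-1/2}W_{\kappa+l-1/2,\,\rho}(z)}{\Gamma(\kappa+l+\rho)\Gamma(\kappa+l-\rho)},
\qquad z^{-1/2}W_{\kappa+l-1/2,\,\rho}(z)\sim z^{\kappa+l-1}\me^{-z/2}.
\]
\end{enumerate}

\begin{lemma}\label{lem:PQ}
Assume {\rm(G)} or {\rm(D)}, and let $y$ be a scalar solution. There are meromorphic functions $P$ and $Q$, with
poles only in $S_+$ and $S_-$, respectively, such that:
\begin{enumerate}
\item[\rm(i)] at any fixed positive distance from these sets, $P$ and $Q$ are bounded, $P(\infty)=\gamma$, and
$Q(\infty)=\alpha$;
\item[\rm(ii)] the functions $\me^{T\zeta/2}y(\zeta)$ of $\zeta$ and $\me^{-z/2}Y_j$ of $z$ have the symbols
\[
\Gamma(s-\rho)\Gamma(s+\rho)P(s)\qquad\text{and}\qquad-\frac{\Gamma(\rho-s)\Gamma(1-\rho-s)}{\Gamma(1+\kappa-s)}\,Q(s);
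\]
\item[\rm(iii)] in case {\rm(D)}, $P$ is regular on $1-\rho+\Nz$; moreover,
\begin{equation}\label{eq:beta}
\beta=\frac{Q(\kappa)}{d\,\Gamma(1+\kappa-\rho)\Gamma(\kappa+\rho)}\quad\text{in case {\rm(G)}},\qquad
\beta=B(\kappa)P(\kappa)\quad\text{in case {\rm(D)}}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Expansion at zero.} Let $\tilde y=\me^{T\zeta/2}y$. For $-2\pi\leqslant\arg\zeta\leqslant0$, the exponentials in
\eqref{eq:asy} and (a) cancel in a Casoratian. Hence $[\tilde y,V_1]=2\pi\mi\zeta(\gamma+o(1))$ and
$[V_0,\tilde y]=\cO(\zeta^{1/2})$. The latter function is single-valued, so it is $\cO(\zeta)$. By
\eqref{eq:cramer},
\[
\tilde y=h_0V_0+h_1V_1,\qquad h_l=\sum_{k\geqslant0}h_{lk}\zeta^k\ \text{ entire},\qquad h_{00}=\gamma.
\]

\emph{Expansion at infinity.} Suppose that
\[
F=(\alpha_F+o(1))z^{-\kappa}\me^{-z/2},\qquad\Delta F=2\pi\mi(\beta_F+o(1))z^{\kappa}\me^{-z/2}\qquad(|\arg z|\leqslant\pi),
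\]
and similarly for $H$. Apply the identity
\[
\me^{\pm\pi\mi\kappa}[F,H](z)=\Delta F(\me^{\pm\pi\mi}z)H(z)-F(z)\Delta H(\me^{\pm\pi\mi}z)
\]
with the upper sign for $-\pi\leqslant\arg z\leqslant0$ and the lower sign for $0\leqslant\arg z\leqslant\pi$. It shows that
$[F,H]$ is regular at infinity, with value $2\pi\mi(\beta_F\alpha_H-\alpha_F\beta_H)$. By \eqref{eq:stokes},
\begin{equation}\label{eq:jump}
\Delta Y_j(z)=\nu d\,\me^{-\pi\mi\nu\kappa}\,Y_{j'}(\me^{\pi\mi\nu}z).
\end{equation}
So the pairs $(\alpha_F,\beta_F)$ for $Y_j$, $U_0$, and $U_1$ are $(\alpha,d\beta)$, $(1,0)$, and $(0,-1/\Gamma_0)$, where
$\Gamma_0=\Gamma(1+\kappa-\rho)\Gamma(1+\kappa+\rho)$. For $2\rho\notin\mathbb{Z}$, the $U_l$ are combinations of
$z^{\pm\rho}$ with entire coefficients, so $[U_0,U_1]$ is entire. It therefore equals the constant
$2\pi\mi/\Gamma_0\neq0$, and by continuity this holds for all $\rho$. By \eqref{eq:cramer},
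\[
Y_j=f_0U_0+f_1U_1,\qquad f_l=\sum_{k\geqslant0}f_{lk}z^{-k}\ \text{ entire in }1/z,\qquad
f_{00}=\alpha,\quad f_{10}=-d\beta\Gamma_0.
\]

\emph{The symbols.} Summing the symbols of $\zeta^kV_l$ and of $z^{-k}\me^{-z/2}U_l$ gives (ii), with
\[
P=\sum_{k,l}\frac{h_{lk}}{\prod_{n=1}^k(s-\rho-n)\prod_{n=1}^{k+l}(s+\rho-n)},\qquad
Q=\sum_{k,l}\frac{f_{lk}\prod_{n=0}^{k-l}(\kappa-n-s)}{\prod_{n=1}^k(\rho-n-s)\prod_{n=0}^{k}(-\rho-n-s)}.
\]
At a fixed distance from $S_+$, respectively $S_-$, the rational factors are bounded by $c^{k+1}$ for some $c$; in
$Q$, pair $\kappa-n-s$ with $-\rho-n-s$. The coefficients decay faster than any geometric progression, so both
series converge uniformly there. All terms but those with $k=l=0$ vanish at infinity, which proves (i).

In case (G), only the term $k=0$, $l=1$ of $Q$ survives at $s=\kappa$. Thus $Q(\kappa)=-f_{10}/(\kappa+\rho)$, which
is \eqref{eq:beta}.

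In case (D), \eqref{eq:stokes} and \eqref{eq:asy} show that $z^{-\kappa}\me^{-z/2}Y_{j'}$ is single-valued and tends
to $2\pi\mi\nu\beta$ at infinity. So the expansion of $\me^{-z/2}Y_{j'}$ contains $2\pi\mi\nu\beta z^\kappa$ and no
power $z^{\kappa+n}$, $n\geqslant1$. By \eqref{eq:conn}, this function has the symbol
$g_{j'}(s)T^{-s}\Gamma(s+\kappa)\Gamma(s-\kappa)P(s)$. In view of \eqref{eq:ggD}, $P$ is regular on
$\kappa+1+\Nz$, and $2\pi\mi\nu\beta=g_{j'}(\kappa)T^{-\kappa}\Gamma(2\kappa)P(\kappa)$. The reflection formula turns
this into \eqref{eq:beta}.
\end{proof}

In case (D) we henceforth delete $1-\rho+\Nz$ from $S_+$. By the maximum principle, (i) remains true. Now, in
both cases, $g$ does not vanish on $S_+\cup\{\rho\}$, and
\[
\re p-\re q\geqslant1\qquad(p\in S_+,\ q\in S_-).
\]
Fix a small $\eta>0$. Let $\cH_\pm$ be the Banach space, with the supremum norm, of bounded holomorphic functions
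on $\{\operatorname{dist}(s,S_\pm)>\eta\}$ that have a limit at infinity. Define $\cK_\pm:\cH_\mp\to\cH_\pm$ by
\begin{gather}
(\cK_\pm R)(s)=(s-\rho)\sum_{p\in S_\pm}\Res_{r=p}\frac{m(r)^{\pm1}R(r)}{(r-\rho)(s-r)},\label{eq:K}\\
m(s)=\frac{\Gamma(1+\rho-s)\,\Gamma(1-\rho-s)\;T^s}{\Gamma(1+\kappa-s)\,\Gamma(1+s-\rho)\,\Gamma(s+\rho)\,g(s)}.\nonumber
\end{gather}
Put $L=|\ln|T||$ if $\rho\in\{0,1/2\}$, and $L=1$ otherwise.

\begin{theorem}\label{th:main}
Assume {\rm(G)} or {\rm(D)}. Let $(c_+,c_-)$ be $(1,0)$ if $\rho=0$, $(0,1)$ if $\rho=1/2$, and $(1,A(\rho))$
otherwise. Then $\|\cK_+\|\,\|\cK_-\|=\cO(TL^2)$, so for small $\tau$ the system
\begin{equation}\label{eq:system}
P=c_++\cK_+Q,\qquad Q=c_-+\cK_-P
\end{equation}
has the unique solution, holomorphic in $\tau$,
\begin{equation}\label{eq:neumann}
P=(1-\cK_+\cK_-)^{-1}(c_++c_-\cK_+1),\qquad Q=(1-\cK_-\cK_+)^{-1}(c_-+c_+\cK_-1).
\end{equation}
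For every scalar solution, the pair of Lemma~{\rm\ref{lem:PQ}} is a non-zero multiple of \eqref{eq:neumann}.
Consequently, $u$ and $\me^{\mi\varphi}$ are given by \eqref{eq:uphi} with $\alpha=Q(\infty)$, $\gamma=P(\infty)$, and
$\beta$ as in \eqref{eq:beta}.
\end{theorem}

\begin{proof}
The poles in \eqref{eq:K} are at most simple, or at most double if $\rho\in\{0,1/2\}$. So the term of $\cK_\pm$ with
index $p$ is $T^{\pm p}$ times an operator independent of $\tau$, or linear in $\ln T$ if $\rho\in\{0,1/2\}$. Write
the residues as integrals over circles of radius $\eta/2$. Since
\[
\frac{m(s+1)}{m(s)}=\frac{(s-\kappa)\,T}{(s-\rho)(s+\rho)^2(s+1-\rho)},
\]
the norms of these operators decay factorially along $S_\pm$. Thus the series \eqref{eq:K} converge, and their first
terms dominate as $T\to0$:
\begin{equation}\label{eq:norms}
\begin{aligned}
\text{(G):}&&\|\cK_+\|&=\cO(T^{1-\rho}L),&\|\cK_-\|&=\cO(T^\rho L);\\
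\text{(D):}&&\|\cK_+\|&=\cO(T^{1+\rho}),&\|\cK_-\|&=\cO(T^\rho)+\cO(T^{1-\rho}).
\end{aligned}
\end{equation}
This proves the first assertion.

Now take $P,Q$ from Lemma~\ref{lem:PQ}. Equation \eqref{eq:conn} gives a second symbol of $\me^{-z/2}Y_j$, so
\[
E(s)=g(s)T^{-s}\Gamma(s-\rho)\Gamma(s+\rho)P(s)+\frac{\Gamma(\rho-s)\Gamma(1-\rho-s)}{\Gamma(1+\kappa-s)}\,Q(s)
\]
is entire. We have
\begin{equation}\label{eq:regular}
\frac{P-mQ}{s-\rho}=\frac{E(s)\,T^s}{g(s)\Gamma(1+s-\rho)\Gamma(s+\rho)},\qquad
\frac{Q-P/m}{s-\rho}=-\frac{E(s)\,\Gamma(1+\kappa-s)}{\Gamma(1+\rho-s)\Gamma(1-\rho-s)}.
\end{equation}
The first function is regular on $S_+\cup\{\rho\}$, and the second on $S_-\cup\{\rho\}$.

By Lemma~\ref{lem:PQ}(i) and Cauchy's theorem on expanding contours, $P/(s-\rho)$ is the sum of its principal
parts. On $S_+$ these coincide with the principal parts of $mQ/(s-\rho)$. This gives the first equation of
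\eqref{eq:system}, with $c_+=P(\rho)$ if $\rho\notin S_+$, and $c_+=0$ if $\rho\in S_+$, that is, if $\rho=1/2$. In the
same way we get the second equation, with $c_-=Q(\rho)$ if $\rho\neq0$, and $c_-=0$ if $\rho=0$. For $\rho\neq0,1/2$,
\eqref{eq:regular} gives $Q(\rho)=P(\rho)/m(\rho)=A(\rho)P(\rho)$.

Thus the constants are always a multiple of the pair in the statement. The multiple is non-zero, since otherwise
$P=0$ and $y=0$. Finally, \eqref{eq:uphi} holds where $u\neq0,\infty$, and so holds identically in $\tau$.
\end{proof}

From now on, $\alpha,\beta,\gamma$ denote the holomorphic functions of $\tau$ obtained from \eqref{eq:neumann}.

\section{Small-$\tau$ Asymptotics: Generic Monodromy Data}\label{sec:generic}

\begin{theorem}\label{th:generic}
Suppose that {\rm(G)} holds and $\rho\neq0,1/2$. Then,
\begin{equation}\label{eq:abc}
\begin{gathered}
\alpha=A(\rho)+A(-\rho)+\cO(T^{1-\rho}),\qquad\beta=B(\rho)+B(-\rho)+\cO(T^{1-\rho}),\\
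\gamma=1+\frac{TA(\rho)B(\rho)}{(1-2\rho)^2}+\cO(T).
\end{gathered}
\end{equation}
In particular, with $\sigma=4\rho$ and the constants $b_{1,\mp1}=\tau^{-2\pm\sigma}\,TA(\pm\rho)B(\pm\rho)$,
\begin{equation}\label{eq:uniform}
u=\frac{b_{1,-1}\tau^{1-\sigma}+2ab\sigma^{-2}\tau+b_{1,1}\tau^{1+\sigma}+\cO(\tau^{3-\sigma})}
{\big(1+4b_{1,-1}(2-\sigma)^{-2}\tau^{2-\sigma}+\cO(\tau^2)\big)^2},\qquad b_{1,-1}\neq0.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:neumann} and \eqref{eq:norms}, $P=1+A(\rho)\cK_+1+\cO(T)$ and $Q=A(\rho)+\cK_-1+\cO(T^{1-\rho})$. Within
these errors, only the points $1-\rho\in S_+$ and $-\rho\in S_-$ contribute. Taking the two residues, we get
\[
P=1+\frac{TA(\rho)B(\rho)}{(1-2\rho)^2}\,\frac{s-\rho}{s+\rho-1}+\cO(T),\qquad
Q=A(\rho)+A(-\rho)\,\frac{s-\rho}{s+\rho}+\cO(T^{1-\rho}).
\]
Evaluation at $s=\infty$ and $s=\kappa$, with $d=g(\rho)g(-\rho)$, gives \eqref{eq:abc}. For \eqref{eq:uniform}, use
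$A(\pm\rho)B(\mp\rho)=-(\kappa\mp\rho)/(4\rho^2)$.
\end{proof}

\begin{corollary}\label{cor:generic}
Suppose also that $\re\rho>0$, and let $\varrho=\rho$ or $\varrho=1-\rho$. Define
\begin{align*}
w_1&=\big(\tfrac12b\,\me^{\nu\pi\mi/2}\big)^{\frac12-\varrho}\,\frac{\Gamma(2\varrho)}{\Gamma(2-2\varrho)}\,
\Gamma(1-\varrho+\kappa)\,g(\varrho),\\
w_2&=\big(\tfrac12b\,\me^{\nu\pi\mi/2}\big)^{\varrho-\frac12}\,\frac{\Gamma(2-2\varrho)}{\Gamma(2\varrho)}\,
\Gamma(\varrho+\kappa)\,g(-\varrho).
\end{align*}
Then,
\begin{equation}\label{eq:generic}
u=\frac{(1-2\varrho)^2w_1w_2\big(1+\cO(\tau^{4\rho})\big)}{\tau\big(w_1\tau^{1-2\varrho}+w_2\tau^{2\varrho-1}\big)^2},\qquad
\me^{\mi\nu\varphi}=-\frac{2\pi\mi\nu\,\me^{-\pi a/2}}{w_1w_2}(2\tau^2)^{2\kappa}\big(1+\cO(\tau^{4\rho})\big).
\end{equation}
If $\re\rho=1/2$, the first formula holds outside the discs of Theorem~{\rm\ref{th:poles}} with $\delta=0$.
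\end{corollary}

\begin{proof}
The change $\varrho\to1-\varrho$ sends $(w_1,w_2)$ to $(-w_2,-w_1)$, so we may take $\varrho=\rho$. Then
\[
\frac{B(\rho)}{A(\rho)}=\frac1{w_1w_2},\qquad\frac{TA(\rho)B(\rho)}{(1-2\rho)^2}=\frac{w_1}{w_2}\,\tau^{2-4\rho}.
\]
By \eqref{eq:abc}, both $\alpha/A(\rho)$ and $\beta/B(\rho)$ are $1+\cO(T^{2\rho})$. Substitute into \eqref{eq:uphi}.
\end{proof}

For $j=1$ this is Theorem~3.1 of \cite{KV25}. For $j=2$ it is Theorem~$3.1'$, where $w_1,w_2$ are called $w_3,w_4$.
As $\im a$ is unrestricted, Theorem~3.2 is included as well.

\section{Special Solutions with Power-Like Asymptotics: $s_0^\infty s_1^\infty=0$}\label{sec:special}

Let $a\notin\mi\mathbb{Z}$, and choose $j$ with $d_{j'}=0$. Thus $j=1$ corresponds to $s_1^\infty=0$, and $j=2$ to
$s_0^\infty=0$. By \eqref{eq:gg} and \eqref{eq:ggD}, $g_{j'}(-\kappa)=0$, which means
$g_{j'j'}=-\mi\nu\me^{-\pi a}g_{jj'}$. Then $\det G=1$ gives $g_{jj'}\neq0$ and
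\begin{equation}\label{eq:gvalues}
g(-\kappa)=-\frac{\me^{-\nu\pi\mi/4+\pi a/2}}{g_{jj'}},\qquad g(\kappa)=\frac{d}{g(-\kappa)}.
\end{equation}
So $d$ and $g_{jj'}$ determine all the data. Define
\[
b_*=\mi\nu\Big(\frac b2\Big)^{1-2\kappa}\frac{\pi\me^{-\pi a/2}\,d\,g_{jj'}^2}{\sinh(\pi a)\,\Gamma(1-2\kappa)^3},\qquad
C_*=\frac{\mi\nu\,\me^{\pi a}\,\Gamma(1-2\kappa)^2}{2\pi a\,g_{jj'}^2}\Big(\frac b4\Big)^{2\kappa},\qquad
\xi=-\frac{2a}{b}\,b_*\tau^{-4\kappa}.
\]

\begin{theorem}\label{th:special}
With this notation, the following statements hold.
\begin{enumerate}
\item[\bf(1)] If $d\neq0$ and $\re\kappa>0$, then Theorem~{\rm\ref{th:generic}} applies. If also
$\re\kappa\notin\mathbb{Z}$, then \eqref{eq:generic} holds with $\varrho=1+n-\kappa$, $n=\lfloor\re\kappa\rfloor$, and
$g(\pm\varrho)=(-1)^{n+1}g(\mp\kappa)$.
\item[\bf(2)] If $d\neq0$ and $0<\re\kappa<1/2$, then
\[
u=\frac{b_*\tau^{1-4\kappa}}{\big(1+b_*(1-2\kappa)^{-2}\tau^{2-4\kappa}\big)^2}-\frac{b\tau}{2a}+\cO(\tau^{3-4\kappa}),
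\qquad\me^{-\mi\nu\varphi}=C_*(1+\xi)\big(1+\cO(\tau^2)\big).
\]
\item[\bf(3)] If $\re\kappa\leqslant0$ and $d$ is arbitrary, then $u$ and $\me^{-\mi\nu\varphi}$ are holomorphic
functions of $(\tau,\xi)$ for small $\tau$ and bounded $\xi$, and
\begin{gather*}
u=u_0(\tau)+b_*\tau^{1-4\kappa}\big(1+\cO(\tau^2)\big),\\
\me^{-\mi\nu\varphi}=C_*\exp\Big(-\mi\nu\int_0^\tau\Big(\frac{2a}{t}+\frac{b}{u_0(t)}\Big)\md t\Big)
\big(1+\xi+\cO(\xi\tau^2)\big).
\end{gather*}
Here $u_0=-b\tau/(2a)+\cO(\tau^3)$ is an odd holomorphic solution, namely, the one with $s_0^\infty=s_1^\infty=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
From \eqref{eq:AB} and \eqref{eq:gvalues},
\begin{equation}\label{eq:special}
\frac T\tau A(-\kappa)B(\kappa)=-\frac{b\tau}{2a},\qquad\frac{A(\kappa)}{A(-\kappa)}=\xi,\qquad
\frac{\mi\nu\,\me^{\pi a/2}}{2\pi}(2\tau^2)^{-2\kappa}\frac{A(-\kappa)}{B(\kappa)}=C_*.
\end{equation}
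In item (1), condition (G) holds, and there is nothing more to prove. In item (2), take $\rho=\kappa$ in
\eqref{eq:abc}. Then $B(-\rho)=0$, and \eqref{eq:uphi} and \eqref{eq:special} give the result.

In item (3), condition (D) holds, $\rho=-\kappa$, and $\xi$ is bounded. Write $Q=A(\rho)\tilde Q$. Then
\eqref{eq:system} becomes
\[
P=1+A(\rho)\cK_+\tilde Q,\qquad\tilde Q=1+A(\rho)^{-1}\cK_-P.
\]
In these operators the points $\rho\pm n$, $n\geqslant1$, contribute $T^n$, and the points $-\rho-n$, $n\geqslant0$,
contribute $\xi T^n$. The coefficients depend only on $\kappa$. Hence $\gamma$, $\alpha/A(-\kappa)$, and
$\beta/B(\kappa)$ are holomorphic in $(T,\xi)$, and at $T=0$ they equal $1$, $1+\xi$, and $1$. By \eqref{eq:uphi} and
\eqref{eq:special},
\[
u=-\frac{b\tau}{2a}F_1(T,\xi),\qquad\me^{-\mi\nu\varphi}=C_*F_2(T,\xi),\qquad F_1(0,\xi)=F_2(0,\xi)=1+\xi,
\]
with $F_1,F_2$ holomorphic. Thus $F_k(T,\xi)=F_k(T,0)+\xi+\cO(\xi T)$. Setting $\xi=0$ gives the solution with
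$d=0$, which exists by Proposition~\ref{prop:exist}. For that solution, \eqref{eq:dp3} identifies $F_2(T,0)$ with
the stated exponential.
\end{proof}

\begin{remark}\label{rem:special}
These are Theorems~4.2 ($j=1$) and 4.1 ($j=2$) of \cite{KV25}, where $b_*$ is denoted by $b_{1,\nu}$.

For item~(1), substitution of \eqref{eq:gvalues} and the reflection formula show that $2\pi\me^{-\pi a/2}/w_2$ and
$2\pi\me^{-\pi a/2}/w_1$ are their constants $\hat w_3,\hat w_4$ if $j=1$, and $\hat w_1,\hat w_2$ if $j=2$. The part
$-1/2<\re\kappa\leqslant0$ of their item~(2) is contained in our item~(3); when $\re\kappa=0$, the relative error in
$\me^{\mi\varphi}$ must be taken away from the zeros of $1+\xi$.

The Taylor coefficients of $u_0$ are determined recursively by \eqref{eq:dp3}, since the recursion divides only by
$k^2+a^2$, $k\geqslant1$. So they are the numbers $b_{2k-1,0}$ of \cite{KV25}. If $n-1\leqslant|\im a|<n$, then
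$\xi=\cO(\tau^{2n-2})$, and truncating $u_0$ and the integral gives their item~(3). There the last factor is
written as $\exp(\xi+\cO(\tau^{2n}))$. This is correct for $|\im a|\geqslant1/2$; for smaller $|\im a|$, the $\xi$ in
the exponent must be replaced by $\ln(1+\xi)$, as their item~(2) also requires.\hfill$\blacksquare$
\end{remark}

\section{Solutions with Logarithmic Asymptotics: $\rho=0$ and $\rho=1/2$}\label{sec:log}

Here $s_0^0=\pm2\mi$, with the upper sign for $\rho=0$. The data are admissible exactly when
$\kappa\notin\rho+\mathbb{Z}$, and then (G) holds for both $j$. We have
$d=\pm g(\rho)^2=\mi(g_{1j}\mp\mi g_{2j})^2$. With $\psi=\Gamma'/\Gamma$, put
\[
\ell=\ln T-4\psi(1)+\psi(\kappa+\rho)-\frac{g'(\rho)}{g(\rho)},\qquad\text{where}\quad
-\frac{g'(\rho)}{g(\rho)}=\pi\mi\,\frac{g_{1j}\pm\mi g_{2j}}{g_{1j}\mp\mi g_{2j}}.
\]

\begin{theorem}\label{th:log}
If $s_0^0=2\mi$ and $a\notin2\mi\mathbb{Z}$, then
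\begin{gather*}
u=-\frac{ab\tau}{4}\,\ell\Big(\ell+\frac1\kappa\Big)\big(1+\cO(\tau^2\ln^2\tau)\big),\\
\me^{-\mi\nu\varphi}=\frac{\me^{\pi a/2}}{\pi a}\,d\,\Gamma(1+\kappa)^2(2\tau^2)^{-2\kappa}\,
\frac{\ell+1/\kappa}{\ell}\big(1+\cO(\tau^2)\big).
\end{gather*}
If $s_0^0=-2\mi$ and $a\notin\mi(2\mathbb{Z}+1)$, then
\begin{gather*}
u=-\frac{1+\cO(\tau^2\ln^2\tau)}{\tau\ell^2},\\
\me^{\mi\nu\varphi}=-\frac{2\pi\mi\nu\,\me^{-\pi a/2}(2\tau^2)^{2\kappa}}{d\,\Gamma(1/2+\kappa)^2}
\exp\Big(-\frac{\mi\nu b\tau^2}{2}\big((\ell-1)^2+1\big)+\cO(\tau^4\ln^4\tau)\Big).
\end{gather*}
\end{theorem}

\begin{proof}
Let $\rho=0$. By \eqref{eq:neumann} and \eqref{eq:norms}, $P=1+\cO(TL^2)$ and $Q=\cK_-1+\cO(TL^3)$. The double pole
at $r=0$ gives
\[
Q(s)=-\Gamma(1+\kappa)g(0)\Big(\ell+\frac1\kappa-\frac1s\Big)+\cO(TL^3).
\]
Up to factors $1+\cO(TL^2)$, therefore,
\[
\alpha=-\Gamma(1+\kappa)g(0)\Big(\ell+\frac1\kappa\Big),\qquad\beta=-\frac{\ell}{\Gamma(\kappa)g(0)},\qquad\gamma=1.
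\]
This proves both formulae with relative error $\cO(TL^2)$. By \eqref{eq:dp3} and the formula for $u$, the
logarithmic derivatives of $\me^{-\mi\nu\varphi}$ and of its leading term differ by $\cO(\tau)$. Integration from
$0$ improves the second error to $\cO(\tau^2)$.

Let $\rho=1/2$. Now $Q=1+\cO(TL^2)$ and $P=\cK_+1+\cO(T^{3/2}L^3)$. The double pole at $r=1/2$ gives, up to factors
$1+\cO(TL^2)$,
\[
\alpha=1,\qquad\beta=\frac1{d\,\Gamma(1/2+\kappa)^2},\qquad\gamma=-\frac{T^{1/2}\,\ell}{\Gamma(1/2+\kappa)\,g(1/2)}.
\]
This yields $u$ and the constant in $\me^{\mi\nu\varphi}$. The exponent is $\mi\nu\int_0^\tau b\,\md t/u(t)$.
\end{proof}

The first part, with $j=2$, is Theorem~5.1 of \cite{KV25}, in whose notation $\ell=2\ln\tau+c-\mi/a$. The second
part is their Theorem~5.2 for $j=1$, with $\ell=2\ln\tau+c_-$, and their Theorem~$5.2'$ for $j=2$, with
$\ell=2\ln\tau+c_+$.

\section{Accumulation of Poles at the Origin: $\re\rho=1/2$}\label{sec:poles}

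Suppose that (G) holds with $\rho=1/2+\mi\varkappa$, $\varkappa\in\mathbb{R}\setminus\{0\}$, and take $\varrho=\rho$ in
Corollary~\ref{cor:generic}. The zeros $\tau_p$ of $\gamma_0=1+(w_1/w_2)\tau^{-4\mi\varkappa}$ lie on one ray, and
$\tau_{p+1}=\me^{-\pi/(2|\varkappa|)}\tau_p$. Enlarge $\Theta$ so that this ray lies well inside the sector. Fix
$\delta\in[0,2)$ and $J>0$, and let $\mathcal{D}_p=\{|\tau-\tau_p|<J|\tau_p|^{1+\delta}\}$. For $\delta=0$, take $J$
small enough for the discs to be disjoint.

\begin{theorem}\label{th:poles}
Near the origin, $u$ has no zeros, and $\me^{\mi\varphi}$ has neither zeros nor poles. For large $p$, the function
$u$ has exactly one pole in $\mathcal{D}_p$; it is double and lies at $\tau_p+\cO(\tau_p^3)$. There are no other
poles near the origin. Outside the discs, \eqref{eq:generic} holds for $u$ with relative error
$\cO(\tau^{2-\delta})$.
\end{theorem}

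\begin{proof}
By \eqref{eq:abc}, $\alpha=A(\rho)(1+\cO(\tau^2))$ and $\beta=B(\rho)(1+\cO(\tau^2))$ do not vanish, while
$\gamma=\gamma_0+\cO(\tau^2)$. As a function of $\ln\tau$, $\gamma_0$ is periodic with simple zeros. Hence, in the
sector, $|\gamma_0|\geqslant c\min(1,\min_p|\ln\tau-\ln\tau_p|)$ for some $c>0$. Apply Rouch\'e's theorem on the
circles $|\ln\tau-\ln\tau_p|=M|\tau_p|^2$, with $M$ a large constant. It shows that $\gamma$ has one simple zero
inside each of them, and the same lower bound excludes zeros outside them. Outside the discs $\mathcal{D}_p$, it
gives $\gamma=\gamma_0(1+\cO(\tau^{2-\delta}))$. Now use \eqref{eq:uphi}.
\end{proof}

For $d_1d_2\neq0$, this gives Theorems~6.1, $6.1'$, and 6.2 of \cite{KV25}. For the data of
Theorem~\ref{th:special}(1), it gives their Theorems~6.3--6.5.

\section{Solutions Meromorphic at the Origin}\label{sec:mero}

\begin{theorem}\label{th:mero}
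For admissible data, $u$ is meromorphic at $\tau=0$ in exactly the following cases, and it is then holomorphic
there.
\begin{enumerate}
\item[\bf(1)] $s_0^\infty=s_1^\infty=0$. Then $u=u_0$ and $\me^{-\mi\nu\varphi(0)}=C_*$, for either $j$.
\item[\bf(2)] $d_{j'}=0$ and $a=\nu\mi(n-1/2)$, $n\geqslant1$. Then $u=u_0+b_*\tau^{2n}+\cO(\tau^{2n+2})$ and
$\me^{-\mi\nu\varphi(0)}=C_*$.
\item[\bf(3)] Condition {\rm(G)} holds with $\rho=1/4$, so that $s_0^0=0$. Then
\begin{gather*}
u(0)=\me^{\nu\pi\mi/4}\sqrt{\frac b2}\;\frac{\Gamma(3/4+\kappa)}{\Gamma(1/4+\kappa)}\,
\frac{g_{1j}+g_{2j}}{\mi(g_{1j}-g_{2j})}\neq0,\\
\me^{\mi\nu\varphi}=-\frac{2\pi\mi\nu\,\me^{-\pi a/2}(2\tau^2)^{2\kappa}}{d\,\Gamma(1/4+\kappa)\Gamma(3/4+\kappa)}
\exp\Big(\mi\nu\int_0^\tau\frac{b\,\md t}{u(t)}\Big).
\end{gather*}
\end{enumerate}
\end{theorem}

\begin{proof}
In case (D), Theorem~\ref{th:special}(3) shows that $u$ is meromorphic if and only if $b_*=0$ or
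$4\kappa\in\mathbb{Z}$, and that it is then holomorphic. This gives items (1) and (2). In item (1),
$g_{12}g_{21}=-\me^{\pi a}/(2\sinh\pi a)$, so the values of $C_*$ for $j=1,2$ are reciprocal and either $j$ may be
used.

In case (G), Theorems~\ref{th:log} and \ref{th:poles} exclude $\rho=0$ and $\re\rho=1/2$. If $\re\rho=0\neq\rho$, then
by \eqref{eq:uniform} the ratio $u/\tau$ is bounded but has no limit. If $0<\re\rho<1/2$, then
$u\sim b_{1,-1}\tau^{1-4\rho}$, which forces $\rho=1/4$. For $\rho=1/4$, Proposition~\ref{prop:series} shows that $u$
is holomorphic, with $u(0)=b_{1,-1}$. The formula for $\varphi$ follows from \eqref{eq:generic} and
\eqref{eq:dp3}.
\end{proof}

\begin{remark}\label{rem:mero}
These are Theorems~7.1--7.4 of \cite{KV25}; their series for $\varphi$ are the Taylor expansions of the integral
of \eqref{eq:dp3}. Item~(3) unites the five cases of Theorem~7.4. In its subitems (2.1) and (2.2), the leading
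factors $-1$ and $-4$ in $\tilde b_{1,-1}$ should be $\me^{\pi\mi/4}$ and $-1$. The same corrected values follow from
Theorem~4.1 of \cite{KV25}.\hfill$\blacksquare$
\end{remark}

\appendix
\section{Appendix. Convergence of the Complete Power-Like Expansion}

\begin{proposition}\label{prop:series}
Suppose that {\rm(G)} holds, $\re\rho<1/2$, and $\sigma=4\rho\neq0$. Then $\tau u$ is a convergent power series in
$\tau^{2-\sigma}$, $\tau^2$, and $\tau^{2+\sigma}$ without constant term. Thus
$u=\sum_{k\geqslant1}\tau^{2k-1}\sum_{|n|\leqslant k}b_{2k-1,n}\tau^{n\sigma}$.
\end{proposition}

\begin{proof}
Put $X=T^{1-2\rho}$ and $Z=T^{2\rho}$, so that $XZ=T$. By \eqref{eq:K}, $A(\rho)\cK_+$ is a combination of $X$ and $T$,
and $A(\rho)^{-1}\cK_-$ is a combination of $Z$ and $T$, with operator coefficients entire in $T$. Hence $\cK_+\cK_-$,
and with it $P$, is holomorphic in $(X,T,TZ)$ near the origin, where $P=1$. The second equation of
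\eqref{eq:system} then shows that $\alpha/A(\rho)$ and $\beta/B(\rho)$ have the form $F+ZH$, with $F,H$ holomorphic in
the same variables. Finally, $TA(\rho)B(\rho)$ is a constant multiple of $X$, while $XZ=T$ and $XZ^2=TZ$. The claim
follows from \eqref{eq:uphi}.
\end{proof}

\section{Appendix. Existence of a Solution with Prescribed Data}

\begin{proposition}\label{prop:exist}
Every admissible point of $\mathscr{M}$ arises from a solution of \eqref{eq:dp3}.
\end{proposition}

\begin{proof}
Theorem~\ref{th:main} applies to arbitrary scalar solutions. The estimates of $\alpha,\beta,\gamma$ in
Sections~\ref{sec:generic}--\ref{sec:log} did not use this proposition, and they show that none of these
functions vanishes identically. Fix a small $\tau$ at which $\alpha\beta\gamma\neq0$.

The local solutions of \eqref{eq:three} are the sections of a holomorphic bundle of rank two over
$\mathbb{C}\setminus\{0\}$. Extend it across zero by the frame $V_0,\,V_1/\zeta$. Extend it across infinity by the
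frame for which $Y_j=U_0,U_1$ if $d\neq0$, and by the frame for which
\[
(Y_j,Y_{j'})=(z^{-\kappa}\me^{-z/2},0),\quad(0,z^\kappa\me^{z/2})
\]
if $d_1=d_2=0$. By \eqref{eq:jump} and (b), sections regular at infinity satisfy the last two lines of
\eqref{eq:asy}, and $(\alpha,\beta)$ are co-ordinates in the fibre there. A non-zero global section whose
$V_1/\zeta$ co-ordinate vanishes at zero is therefore a scalar solution.

Both frames have constant non-zero Casoratian, so the bundle has degree zero. By the Birkhoff--Grothendieck
theorem \cite{G57}, it is $\cO(k)\oplus\cO(-k)$. If $k\neq0$, some non-zero section vanishes at zero. It would be a
scalar solution with $\gamma=0$, which is impossible. So the bundle is trivial.

Take two global sections whose rows $(Y_1,Y_2)$ form a matrix $\Phi$ normalized at infinity like $Y_0^\infty$. Then
$\det\Phi=1$, and $\mathcal{A}=\zeta\Phi'\Phi^{-1}$ is single-valued. Its linear term and the diagonal of its
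constant term at infinity are as in \eqref{eq:lax}. At zero, we use
\[
\zeta\partial_\zeta\begin{pmatrix}V_0\\V_1/\zeta\end{pmatrix}
=\begin{pmatrix}\rho&1\\1/\zeta&-\rho\end{pmatrix}\begin{pmatrix}V_0\\V_1/\zeta\end{pmatrix}
\]
and the rotation $\zeta\to\me^{\pm\pi\mi}\zeta$ in \eqref{eq:conn}. They show that $\mathcal{A}$ has a simple pole with
non-zero nilpotent residue, and that $\det\mathcal{A}=\zeta^{-1}+\cO(1)$. The row annihilating the residue selects
the scalar solution. Since $\alpha\beta\neq0$, this row can be written as $(1,v)$ with $v\neq0$.

Hence $\mathcal{A}$ has the form \eqref{eq:lax} for some numbers $u\neq0$, $C$, and $D$. The condition on
$\det\mathcal{A}$ reads $\tau(C/v-Dv)=\mi a+\mi b\tau/(2u)$, which is the equation for $\varphi'$. The value of
$C/v+Dv$ determines $u'$. The solution of \eqref{eq:dp3} with these initial values has the prescribed monodromy
data.
\end{proof}

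\end{document}
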